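\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\rk}{\mathrm{rank}_p}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Conjecture}[Definition]{Conjecture}

\begin{document}

\title{Moorhouse's rank conjecture is false for nets of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1991 Moorhouse conjectured that deleting a parallel class from a $k$-net of prime order $p$ always lowers the dimension of its $p$-ary code by at least $p-k+1$. He showed that this would force every projective plane of order $p$ to be $PG(2,\F)$. We disprove his conjecture for every sufficiently large prime $p$. It fails for $k=13$, for $k=14$ and for each fixed $k\ge16$. Indeed, the dimension may drop by no more than $p-(\frac12+o(1))k^{3/2}$, so no bound of the form $p-O(k)$ holds either. The main tool is an existence theorem for nets whose points, outside a prescribed set, are words of a given linear code over $\F$. Thus a proof of the uniqueness of planes of prime order by means of Moorhouse's inequality has to use the fact that the nets in question lie in a plane.
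\end{abstract}

\section{Introduction}

A {\bf $k$-net of order $q$} has $q^2$ points and $kq$ lines, each line being a set of $q$ points. The lines fall into $k$ {\bf parallel classes}. Each class partitions the points, and two lines from different classes have exactly one common point. Discarding some of the classes leaves a {\bf subnet}. A $k$-net is equivalent to a set of $k-2$ mutually orthogonal Latin squares. A $(q+1)$-net of order $q$ is an {\bf affine plane}, that is, a projective plane of order $q$ with one line removed.

\medskip
{\bf Examples} (1) The lines of $\F^2$ in $k$ chosen directions form a $k$-net of order $p$. These are the {\bf Desarguesian nets}.

(2) The rows, columns and symbols of a Latin square give a $3$-net on its cells. It is {\bf cyclic} if it is isomorphic to the net of the addition table of a cyclic group.

\medskip
Much of the interest in nets of prime order comes from the following old problem.

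\begin{Conjecture}\label{uniq} (folklore) Every projective plane of prime order $p$ is isomorphic to $PG(2,\F)$.
\end{Conjecture}

Bagchi \cite{Ba} reduced this conjecture, for $p>2^9$, to a question about codes. He proved that the complete weight enumerator of the $p$-ary code distinguishes $PG(2,\F)$ from any other plane of order $p$. As he points out, this enumerator is very hard to compute, even for $PG(2,\F)$. An earlier reduction, due to Moorhouse \cite{M1}, asks only for dimensions of codes. It derives Conjecture \ref{uniq} from a single conjectured inequality for arbitrary nets of order $p$, which we recall in the next section.

The purpose of this paper is to show that this inequality is false, and false by a wide margin (Theorem \ref{main} and Corollary \ref{cor}). We do not decide Conjecture \ref{uniq} itself.

\section{Coding theory}

The {\bf $p$-ary code} of a net $\mathcal N$ is the $\F$-span of the indicator functions of its lines. We write $\rk\mathcal N$ for its dimension.

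\begin{Conjecture}\label{moor} (Moorhouse \cite{M1,M3}) If $\mathcal N$ is a $k$-net of prime order $p$ and $\mathcal N'$ is a $(k-1)$-subnet of $\mathcal N$, then
\[ \rk\mathcal N-\rk\mathcal N'\ge p-k+1. \]
\end{Conjecture}

Desarguesian nets give equality. The code of any affine plane of order $p$ has dimension $\binom{p+1}{2}=\sum_{k=1}^{p+1}(p-k+1)$ (see \cite{AK}). So the conjecture would force equality along every chain of subnets of such a plane. Every $3$-subnet would then have rank $3p-3$. Moorhouse proved that such a $3$-net is cyclic, and deduced that the plane is Desarguesian.

He verified the conjecture for $k\le3$ in \cite{M1}, and obtained further cases for nets with translations \cite{M2} and for certain $4$-nets \cite{M3}. In \cite{M1} the inequality was proposed, more generally, for all orders not divisible by $p^2$. That version was refuted by Howard and Myrvold \cite{HM}. Their counterexample concerns the binary code of a net of composite order, so it leaves Conjecture \ref{moor} untouched. To our knowledge the case of prime order has remained open.

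Our counterexamples are themselves built from codes. A {\bf word} is an element of $\F^k$, and $\one$ is the all-one word. A {\bf vertex} is a pair $(i,x)$ with $1\le i\le k$ and $x\in\F$. An {\bf edge} of {\bf type} $\{i,j\}$, $i\ne j$, is a pair of vertices $\{(i,x),(j,y)\}$. A word $a$ has the $k$ vertices $(i,a_i)$, and one edge of each of the $M:=\binom k2$ types. A set of words which covers every edge exactly once is the point set of a $k$-net of order $p$, whose lines are given by the equations $a_i=x$.

Suppose that the points of the net are evaluations of polynomials of degree $<r$ at $k$ fixed places. Then there are many relations $\sum_i c_ia_i^j=0$, analogous to the abelian relations of a web. On a few lines of the last class we use, instead, rational functions with a simple pole, chosen so that these sums are constant along the line. Each relation then yields a function of $a_k$ in the code of the first $k-1$ classes, and these functions turn out to be independent.

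The difficulty is to complete the few special lines to a net. For this we follow the absorption scheme of Delcourt and Postle \cite{DP}, in the form given by Keevash \cite{Ke}. Their theorems do not apply here, because only a proportion $p^{r-k}$ of the words is available, and the divisibility conditions have a modulus as large as the order of the net. The new step is Lemma \ref{intabs}, which controls these conditions by a calculation in group rings. The switches that we use are the switching components of discrete tomography (see \cite{HT}). Our use of quadratic residues follows the cyclotomic constructions of designs (see \cite{Wi}).

\section{A series of lemmas}

Throughout, $k\ge4$ is fixed and $p$ is a sufficiently large prime. Constants do not depend on $p$. We write $\tO(B)$ for a quantity bounded by $B(\log p)^{O(1)}$, and put $n=\lceil\log_2p\rceil$. The quadratic character of $\F$ is $\chi$. Lemmas \ref{one}--\ref{nibble} lead to the completion theorem, and Lemmas \ref{locglob}--\ref{special} construct the special lines. We begin with two known results.

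\begin{Lemma}\label{weil} Fix $s\ge1$.
\begin{enumerate}
\item[(a)] Given $s$ pairwise non-proportional non-zero linear forms on an $\F$-space, their quadratic characters take each value in $\{\pm1\}^s$ with probability $2^{-s}+O(p^{-1/2})$. The same holds for $s$ distinct functions $\gamma\mapsto m_i-\gamma$ on $\F$.
\item[(b)] There is a non-empty set $\Theta\subseteq\F^*$ of size at most $2s+3$ such that $\sum_{\zeta\in\Theta}\zeta^j=0$ for $1\le j\le s$.
\end{enumerate}
\end{Lemma}

\pf Weil's bounds \cite[Theorems 5.38, 5.41]{LN} say that, for non-constant $f$ of bounded degree, $\sum_x e^{2\pi if(x)/p}=O(\sqrt p)$, and that $\sum_x\chi(f(x))=O(\sqrt p)$ if $f$ has distinct roots. The second bound gives (a). (For linear forms, restrict to the lines in a direction on which no form vanishes. The roots are distinct on all but a proportion $O(1/p)$ of these lines.) By the first bound, for non-zero $c_1,\dots,c_h$ the system $\sum_l c_lx_l^j=0$ $(1\le j\le s)$ has $p^{h-s}+O(p^{h/2})$ solutions. With $h=2s+3$ and all $c_l=1$ there are $(1+o(1))p^{s+3}$ solutions, of which $O(p^{s+2})$ have a repeated entry. Take one without repetition and discard any zero entry. \epf

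\begin{Lemma}\label{egj} (Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}, special case) Let $\epsilon=1/(100M^2)$ and let $\Delta$ be large. Consider an $M$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\epsilon^2})$ hyperedges. Given at most $\exp(\Delta^{\epsilon^2})$ sets $T$ of hyperedges, each of size at least $\Delta^{3/2}$, there is a matching which contains $(1\pm\Delta^{-\epsilon})|T|/\Delta$ members of each $T$.
\end{Lemma}

{\bf Notation:} Let $A=\Z[t]/(t^p-1)$, $I=(1-t)A$, $K=I^M$ and $\nu=\sum_{x\in\F}t^x$. Write $[x]=1-t^x$, so that
\begin{equation}\label{basic}
[x+y]=[x]+t^x[y]=[x]+[y]-[x][y].
\end{equation}
By binary expansion, $[x]$ is a sum of terms $t^y[2^l]$ with distinct $l<n$. For fixed $s\ge1$, let $F_s$ be the free abelian group on the symbols $(x;l_1,\dots,l_s)$, where $x\in\F$ and $0\le l_i<n$. It is an $A$-module, with $t$ adding $1$ to $x$. We map it onto $I^s$ by sending this symbol to $t^x[2^{l_1}]\cdots[2^{l_s}]$. The word ``preimage'' refers to these maps.

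Consider a family of vectors in a free abelian group with a given basis. For each basis element take the largest absolute value of its coefficient in the family. The sum of these numbers is the {\bf cost} of the family.

\begin{Lemma}\label{one} Let $B\ge1$.
\begin{enumerate}
\item[(a)] An element $\sum f(x)t^x$ of $I$ lies in $I^s$ iff $\sum f(x)x^j=0$ in $\F$ for $1\le j<s$. Every class of $I/I^s$ contains a sum of distinct elements $[1]^{j-1}[2^l]$ with $1\le j<s$, $0\le l<n$.
\item[(b)] The kernel of $F_s\to I^s$ is generated over $A$ by $\tO(1)$ elements of $\ell^1$-norm $\tO(1)$.
\item[(c)] Any $f\in I^s$ with $\|f\|_\infty\le B$ has a preimage whose coefficients are $\tO(B)$.
\item[(d)] Any family in $I^s$ of cost at most $B$ has a family of preimages of cost $\tO(B)$.
\end{enumerate}
\end{Lemma}

\pf (a) We have $I\cong A/(\nu)$, the ring of $p$-th cyclotomic integers. So $I^j/I^{j+1}$ has order $p$ for $j\ge1$, and in it $[1]^{j-1}[x]=x[1]^j$. The $j$-th moment vanishes on $I^{j+1}$ and equals $\pm j!$ on $[1]^j$. Both assertions follow.

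(b) Use the relations $[2^{l+1}]=[2^l]+t^{2^l}[2^l]$ in each factor. They reduce any element of $F_s$ to $f\cdot(0;0,\dots,0)$ with $f\in A$. This is in the kernel iff $f\in\Z\nu$. One more relation therefore suffices: the binary expansion of $[p]=0$, multiplied by $[1]^{s-1}$, which reduces to $\nu\cdot(0;0,\dots,0)$.

(c) Averaging the binary expansions of all $[x]$ gives $1-\nu/p=\sum_lh_l[2^l]$, where the $h_l$ have real coefficients and $\|h_l\|_1\le1$. As $f=f(1-\nu/p)^s$, there is a real preimage with coefficients bounded by $B$. It differs from an integral preimage by a real combination of the translates of the generators in (b). Round the coefficients of this combination.

(d) For $s=1$ use $f=-\sum f(x)[x]$. Assume the result for $s$, and let the family lie in $I^{s+1}$. Call an element {\bf short} if it has a preimage in $F_{s+1}$ of $\ell^1$-norm $\tO(1)$. Every product $t^x[x_1]\cdots[x_{s+1}]$ is short. So, by (\ref{basic}), up to short elements $t^x[x_1]\cdots[x_s]$ is independent of $x$ and additive in each $x_i$. In particular a factor $2$ can be moved from one $x_i$ to another. After $O(n)$ such steps, the image of each symbol $\beta$ of $F_s$ is written as a short element $\sigma_\beta$ plus a sum of distinct elements $g_l:=[1]^{s-1}[2^l]$. The elements $2g_l-g_{l+1}$ and $\sum p_lg_l$ are also short, where the $p_l$ are the binary digits of $p$. Fix a preimage of norm $\tO(1)$ for each of these short elements.

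By induction, each member of the family is $\sum c_\beta\sigma_\beta+\sum c'_lg_l$, where the vectors $c$ and $c'$ form families of cost $\tO(B)$. Since it lies in $I^{s+1}$, we have $\sum2^lc'_l=qp$ with $q\in\Z$, $|q|\le\|c'\|_1$. Put $c''_l=c'_l-qp_l$. Then $\sum c''_lg_l=\sum_{l<n-1}y_l(2g_l-g_{l+1})$, where $y_l=2^{-l-1}\sum_{j\le l}2^jc''_j$ is an integer and $|y_l|\le\|c''\|_1$. Substituting the fixed preimages completes the induction. \epf

\begin{Lemma}\label{cube} In the cell complex of the cube $[0,1]^h$, let $z$ be an integral $1$-cycle, or an integral $0$-chain with sum zero. Then $z$ is the boundary of an integral chain whose coefficients are at most $h(\|z\|_\infty+1)$ in absolute value.
\end{Lemma}

\pf On the real chains of $[0,1]$, let $\mu$ send each end point to the average of the two, let $\phi$ send the end points $0,1$ to $\mp\frac12$ times the interval, and let both maps kill the interval. Then $\sum_i\mu^{\otimes(i-1)}\otimes\phi\otimes1^{\otimes(h-i)}$ is a chain homotopy between the identity and $\mu^{\otimes h}$. It gives a real filling of $z$ with coefficients at most $h\|z\|_\infty$. The cube is contractible, so an integral filling exists and differs from the real one by the boundary of a real chain. Rounding this last chain changes its boundary by at most $h$ on each cell. \epf

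\begin{Definition} A linear code $C\le\F^k$ is {\bf ample} if $\one\in C$ and $C$ projects onto every set of four co-ordinates.
\end{Definition}

{\bf Notation:} Let $C$ be ample. We write $\tau_a$ for the word $a$ viewed in the group ring $\Z[\F^k]$, and identify multisets with their sums. Let $\mathbb E$ be the free abelian group on the edges. Its part of type $e=\{i,j\}$ is $\Z[\F^2]=A\otimes A$. The map $\partial:\Z[\F^k]\to\mathbb E$ sends a word to the sum of its edges. Its components $\pi_e$ are ring homomorphisms, and they make $\mathbb E$ a module over $\Z[\F^k]$. Put
\[ \Lambda=\partial\,\Z[C],\qquad J=\bigoplus_e K\otimes K\subseteq\mathbb E. \]
For a subspace $V\le C$, let $I(V)$ be the ideal of $\Z[C]$ generated by the elements $1-\tau_w$, $w\in V$. Put $H_i=\{a\in C:a_i=0\}$, $I_i=I(H_i)$ and $U_{\{i,j\}}=H_i\cap H_j$.

Translation by $\one$ permutes the bases of $\Z[C]$ and $\mathbb E$ in orbits of length $p$. So does $t\otimes t$ on the tensor product of any two of $A,F_1,F_M$. For a family of vectors in one of these groups, take for each orbit the largest absolute value of a coefficient on that orbit. The sum of these numbers is the {\bf width} of the family.

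\begin{Lemma}\label{edge} We have $J\subseteq\Lambda$. Any family in $J$ of width at most $B$, where $B\ge1$, is the image under $\partial$ of a family in $\Z[C]$ of width $\tO(B)$.
\end{Lemma}

\pf We may treat one type $e=\{i,j\}$ at a time. So let $f=\sum f(x,y)t^x\otimes t^y$ range over a family in $K\otimes K$ of width at most $B$.

{\bf Claim 1:} There are preimages in $F_1\otimes K$ of width $\tO(B)$.

Label the corners of the $n$-cube by $0,\dots,2^n-1$ in binary, and regard $\F$ as $\{0,\dots,p-1\}$. Send the corner $o$ to $t^o$, and the $1$-cell from $o$ to $o+2^l$ to $-(o;l)\in F_1$. These maps respect boundaries and are at most two-to-one. Let $\wp(x,y)$ be the path from $y$ to $x$ which changes the binary digits from the lowest upwards, and put
\[ u=\sum f(x,y)\,\wp(x,y)\otimes t^y. \]
Its boundary in the first factor is $f$, since $\sum_xf(x,y)=0$. After $l$ digits the path is displaced from $y$ by an integer of absolute value $<2^l$ which is congruent to $x-y$ modulo $2^l$. There are $O(1)$ such displacements for given $l$ and given $x-y\in\F$. Hence the images of the $u$ in $F_1\otimes A$ have width $O(nB)$, and the element of $A$ carried by any $1$-cell has $\ell^1$-norm $O(B)$.

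Reducing the second factor modulo $K$ turns $u$ into a $1$-cycle with coefficients in $A/K=\Z\oplus I/K$. It is the boundary of a $2$-chain, whose $\Z$-components are $\tO(B)$ by Lemma \ref{cube}. By Lemma \ref{one}(a), the coefficient of a square with lowest corner $o$ is represented by $t^o\omega$, where $\omega\in A$ has coefficients $\tO(B)$ and is supported on a fixed set of size $\tO(1)$. Subtract from $u$ the boundary of the $2$-chain with these representatives. The result has coefficients in $K$ and boundary $f$. The correction involves only $\tO(1)$ orbits, with coefficients $\tO(B)$. This proves Claim 1.

{\bf Claim 2:} There are preimages in $F_M\otimes F_M$ of width $\tO(B)$.

Write the preimages of Claim 1 as $\sum(x;l)\otimes t^xc_{x,l}$. For each $l$, the elements $c_{x,l}\in K$ form a family of cost $\tO(B)$. Apply Lemma \ref{one}(d) to it, and then map $F_1$ to $I$. This gives preimages $u'\in I\otimes F_M$ of width $\tO(B)$. The class of $u'$ in $(I/K)\otimes F_M$ maps to zero in $(I/K)\otimes K$. By right exactness of the tensor product, it is the class of a sum $\sum_{x,\sigma}t^x\omega_{x,\sigma}\otimes t^x\sigma$. Here $\sigma$ runs over the generators in Lemma \ref{one}(b), and the $\omega_{x,\sigma}$ are representatives from Lemma \ref{one}(a). These sums have width $\tO(1)$. Subtracting them gives preimages in $K\otimes F_M$. Now apply Lemma \ref{one}(d) to the first factor. This proves Claim 2.

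Since $C$ is ample, there are words $g_1,\dots,g_M\in C$ with $(i,j)$-co-ordinates $(1,0)$, and $h_1,\dots,h_M\in C$ with $(i,j)$-co-ordinates $(0,1)$, such that every $U_{e'}$ with $e'\ne e$ contains one of them. Map $F_M\otimes F_M$ to $\Z[C]$ by
\[ (x;l_1,\dots,l_M)\otimes(y;l'_1,\dots,l'_M)\longmapsto\tau_{y\one+(x-y)g_1}\prod_{s=1}^M(1-\tau_{2^{l_s}g_s})(1-\tau_{2^{l'_s}h_s}). \]
This map respects orbits and multiplies widths by $O(1)$. Its composite with $\pi_e$ is the natural map onto $K\otimes K$, and its composite with any other $\pi_{e'}$ is zero. \epf

The {\bf degree} of $\Phi\in\Z[C]$ at a vertex is the sum of the coefficients of the words through it. An orbit passes once through each vertex, so degrees are bounded by the width.

\begin{Lemma}\label{vertex} Let $B\ge1$. There is a family in $\Z[C]$ of width $\tO(B)$ which represents, modulo $(I_1\cdots I_k)^M$, every $\Phi$ whose degrees are at most $B$ in absolute value.
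\end{Lemma}

\pf We introduce the $kM$ factors one at a time. Let $\mathfrak b=I_{i_1}\cdots I_{i_s}$, and let $I_i$ be the next factor. It suffices to show that the elements $\Phi\in\mathfrak b$ with degrees $\tO(B)$ are represented modulo $\mathfrak bI_i$ by a family of width $\tO(B)$. Let $\pi_i:\Z[C]\to A$ send $\tau_a$ to $t^{a_i}$. Its kernel is $I_i$, and the coefficients of $\pi_i\Phi$ are degrees. If $s=0$, substitute $\tau_\one$ for $t$ in $\pi_i\Phi$.

Let $s\ge1$. Let $\mathfrak c\subseteq\mathfrak b\cap I_i$ be the sum of the $s$ ideals obtained from $\mathfrak b$ by replacing one factor $I_{i_j}$ by $I(H_{i_j}\cap H_i)$. Choosing bases, we see that $\mathfrak c$ is generated by $O(1)$ elements $(1-\tau_u)g$ with $O(1)$ terms each, where $u\in H_{i_j}\cap H_i$ and $g$ lies in the product of the other factors. Since $(1-\tau_u)^2g\in\mathfrak bI_i$, we have $c(1-\tau_u)g\equiv(1-\tau_{cu})g$ modulo $\mathfrak bI_i$ for every integer $c$. Also $\Z[C]=\Z[\tau_\one]+I_i$. So every element of $\mathfrak c$ is congruent to a combination of the elements $\tau_{x\one}(1-\tau_{2^lu})g$, $l<n$, with coefficients $0$ and $1$. These combinations have width $\tO(1)$. If $i$ is one of the $i_j$, then $\mathfrak c=\mathfrak b$ and we are done.

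Otherwise choose $w_j\in H_{i_j}$ with $i$-th co-ordinate $1$, and put $g_0=\prod_j(1-\tau_{w_j})$. Then $\mathfrak b=g_0\Z[C]+\mathfrak c$. Take the preimage of $\pi_i\Phi\in I^s$ given by Lemma \ref{one}(c), and replace each symbol $(x;l_1,\dots,l_s)$ by $\tau_{x\one}\prod_j(1-\tau_{2^{l_j}w_j})$. We get elements $\Phi'\in\mathfrak b$, of width $\tO(B)$, with $\pi_i\Phi'=\pi_i\Phi$. Now $\Phi-\Phi'\equiv f(\tau_{w_1})g_0$ modulo $\mathfrak c+\mathfrak bI_i$, for some $f\in A$. Applying $\pi_i$ gives $f(1-t)^s=0$. Hence $f\in\Z\nu$ and $f(\tau_{w_1})g_0=0$. Thus $\Phi-\Phi'\in\mathfrak c+\mathfrak bI_i$, and the previous paragraph applies. \epf

\begin{Definition} Let $D$ be a constant. A set $L$ of edges is {\bf $D$-thin} if there is a set $Z$ of vertices of the form $(k,z)$ such that $L$ contains all the edges through $Z$, and every other vertex is on at most $D$ edges of $L$. (Then $|Z|\le D$.) A multiset of words or edges is {\bf sparse} if each vertex is on at most $p^{1-c}$ of its members, for a constant $c>0$.
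\end{Definition}

In the next four lemmas $L$ is $D$-thin, with exceptional set $Z$. Also $P\subseteq\F$ has size between $1$ and $p^{1-c}$ for a constant $c>0$, and $R$ is the set of all edges $\{(i,x),(j,y)\}$ with $i<j$ and $x-y\in P$. A {\bf remainder} is a subset of $R\setminus L$ which belongs to $\Lambda$.

\begin{Lemma}\label{intabs} There is a sparse multiset $Q$ of words of $C$, avoiding $Z$, such that every remainder is $\partial\Psi$ for a combination $\Psi$ of the members of $Q$ with coefficients $0,\pm1$.
\end{Lemma}

\pf The remainders form a family of width at most $M|P|$. If $Y=\partial\Phi$ is a remainder, then the degrees of $\Phi$ lie between $0$ and $|P|$. Let $\Phi'$ be the representative of $\Phi$ from Lemma \ref{vertex}. As $\partial$ maps $(I_1\cdots I_k)^M$ into $J$, Lemma \ref{edge} applies to the elements $Y-\partial\Phi'$. So $Y=\partial\Psi$, where the $\Psi$ form a family of width $\tO(|P|)$. Take each word with multiplicity equal to its largest absolute coefficient in this family. This gives a multiset $Q_0$ with $\tO(|P|)$ members through each vertex.

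It remains to avoid $Z$. Choose $y\in\F$ such that $(k,z+jy)\notin Z$ whenever $(k,z)\in Z$ and $1\le j\le M$. For each type $e\not\ni k$ choose $w_e\in U_e$ with $k$-th co-ordinate $y$. Let $\Psi_Z$ be the part of $\Psi$ on the words through $Z$. Since $Y$ has no edge through $Z$, we have $\pi_e\Psi_Z=0$ for $e\ni k$. Hence $\Psi-\Psi_Z\prod_{e\not\ni k}(1-\tau_{w_e})$ also has image $Y$, and it avoids $Z$. Besides members of $Q_0$, it uses only $O(1)$ fixed translates of the $\tO(|P|)$ members through $Z$. \epf

Let $a\in C$, and let $w_e\in U_e$ for each type $e$. The corresponding {\bf switch} consists of the words $a_S=a+\sum_{e\in S}w_e$, where $S$ runs over the sets of types. For $e\notin S$, the words $a_S$ and $a_{S\cup\{e\}}$ have the same edge of type $e$, which we call $(e,S)$. Therefore $\partial\sum_S(-1)^{|S|}\tau_{a_S}=0$. We use this identity in two ways.

In a switch {\bf rooted at a word} $a$, all the $w_e$ are free. It lets us substitute $\sum_{S\ne\emptyset}(-1)^{|S|+1}\tau_{a_S}$ for $\tau_a$ without changing the image under $\partial$. We call $a_{\{e\}}$ the {\bf near word} on the edge $(e,\emptyset)$ of $a$.

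Next, let $a,a'\in C$ share exactly one edge, of type $e_0$. In a switch {\bf rooted at the pair} $(a,a')$, we have $w_{e_0}=a'-a$ and the other $w_e$ are free. It lets us substitute $\sum_{S\not\subseteq\{e_0\}}(-1)^{|S|+1}\tau_{a_S}$ for $\tau_a-\tau_{a'}$.

In both cases the edge $(e,S)$ is called {\bf new} if $S$ contains the index of a free vector. The other edges are those of the roots.

\begin{Lemma}\label{greedy} Suppose we are given a list of words and pairs as above, whose words form a sparse multiset avoiding $Z$, and a sparse set of forbidden edges. Then we can choose a switch rooted at each item so that the words of all these switches form a sparse multiset avoiding $Z$, and all the new edges are distinct and not forbidden.
\end{Lemma}

\pf Let each vertex be on at most $\theta p$ roots and at most $\theta p$ forbidden edges, where $\theta=p^{-c}$, $0<c<1$. There are at most $\theta p^2$ items, which we treat in turn. Call a vertex {\bf heavy} if it is in $Z$, or on at least $\sqrt\theta\,p$ words of earlier switches. We shall use no heavy vertex except those of the current roots. Then every vertex stays on $O(\sqrt\theta\,p)$ words, and there are $O(\sqrt\theta\,p)$ heavy vertices.

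Choose the free vectors uniformly and independently. Since $C$ is ample, each co-ordinate of each $a_S$ is either that of a root or is uniformly distributed. Each new edge is uniform either among all the edges of its type, or among those through one vertex of a root. Two new edges $(e,S)\ne(e,S')$ coincide with probability at most $1/p$ if $S$ and $S'$ differ in a free index. Otherwise they never coincide, since $a$ and $a'$ share only one edge. So the probability of meeting a heavy vertex outside the roots, or of getting a new edge which is forbidden, repeated or previously used, is $O(\sqrt\theta)<1$. \epf

The next proof adapts the splitting and elimination steps of \cite{Ke}.

\begin{Lemma}\label{absorber} There is a sparse set $\mathcal A$ of pairwise edge-disjoint words of $C$, with no edge in $L\cup R$, such that for every remainder $Y$ the edge set $Y\cup\partial\mathcal A$ can be partitioned into words of $C$.
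\end{Lemma}

\pf Start with $Q$ from Lemma \ref{intabs}. We apply Lemma \ref{greedy} a bounded number of times. Each time we forbid $R$, the edges of $L$ which miss $Z$, and the edges of all the words introduced earlier. None of the choices depends on $Y$.

{\bf Claim 1:} There is a sparse set $Q'\subseteq C$ avoiding $Z$, with $\tO(1)$ words on each edge, such that every remainder is $\partial\Psi$ for some $\Psi$ supported on $Q'$ with coefficients $\tO(1)$.

Choose a switch rooted at each member of $Q$, and substitute. Each new edge is on two of the resulting words. An edge $f$ of a member of $Q$ is on near words $b_1,\dots,b_q$ only, where $q\le p$, and any two of these share only $f$. Their coefficients $c_1,\dots,c_q\in\{0,\pm1\}$ add up to the coefficient $Y(f)\in\{0,1\}$ of $f$ in $Y$. Label the corners of a cube of dimension $\lceil\log_2q\rceil$ by the $b_s$, using each once or twice. By Lemma \ref{cube}, $\sum c_s\tau_{b_s}-Y(f)\tau_{b_1}$ is a combination, with coefficients $O(n)$, of differences of distinct labels of adjacent corners. Choose a switch rooted at each such pair, and substitute again. Now $f$ is only on $b_1$. Each word is near for at most one $f$, and so belongs to $O(n)$ pairs. Hence every edge is on $O(n)$ of the words still in use. This proves Claim 1.

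Let $B=\tO(1)$ be an integer bounding the coefficients in Claim 1. Take $B$ {\bf positive copies} of each word of $Q'$, and a switch rooted at each copy. Each edge of a word of $Q'$ is then on $\tO(1)$ near words of these switches, which we call positive. For each $a\in Q'$, and each way of selecting one positive near word on every edge of $a$, take one {\bf negative copy} of $a$ and a switch rooted at it. There are $\tO(1)$ negative copies of each $a$. If $b'$ is the near word of a negative copy on the edge $f$, its {\bf mate} $b$ is the positive near word selected on $f$. Finally, choose a switch rooted at each such pair $(b,b')$.

The words of these three kinds of switches receive signs from the substitutions for $\tau_a$, $-\tau_a$ and $\tau_b-\tau_{b'}$ respectively. Let $\mathcal A$ consist of all the words which receive a minus sign, except the near words of the negative copies.

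{\bf Claim 2:} The words of $\mathcal A$ are edge-disjoint and have no edge in $L\cup R$.

Every edge of a word of $\mathcal A$ is new in exactly one of these switches, so it is not in $L\cup R$. In that switch it is on two words, of opposite signs. It reappears only in switches rooted at pairs containing one of these two words. If the positive word is such a root $b$, the edge reappears on positive words. If the negative word is such a root $b'$, then $b'\notin\mathcal A$ and $b'$ belongs to just one pair, whose switch has one negative word on the edge. This proves Claim 2.

Let $Y=\partial\Psi$ be as in Claim 1. Account for the positive terms of $\Psi$ by distinct positive copies. As $Y\ge0$, on each edge we can assign distinct positive near words of these copies to the negative terms through that edge, counted with multiplicity. Each negative term thereby determines a negative copy, and these copies are distinct. Substitute for all the copies used, and then for all the resulting pairs $\tau_b-\tau_{b'}$. No switch is used twice. We obtain $Y=\partial\Psi'$ with $\Psi'+\mathcal A\ge0$. The image of $\Psi'+\mathcal A$ is the $0$--$1$ vector $Y+\partial\mathcal A$, so it is the required partition. \epf

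\begin{Lemma}\label{nibble} Let $G$ be the set of edges outside $L\cup R\cup\partial\mathcal A$, and let $\eta=1/(300M^2)$. There are edge-disjoint words of $C$, with all their edges in $G$, which leave at most $p^{1-\eta}$ edges of $G$ uncovered at each vertex.
\end{Lemma}

\pf Let $\Omega$ be the set of words of $C$ with all their edges in $G$. For a real function $w$ on $C$, let $Ew(f)$ be its mean over the words through the edge $f$. Since $C$ is ample, $E1_\Omega=1-o(1)$ uniformly on $G$. We first improve this error.

Let $w$ be supported on $\Omega$, and put $\varepsilon=1_G-Ew$, which vanishes outside $G$. At any vertex, the numbers of edges of $G$ of the $k-1$ possible types differ by $O(1)$. Hence the means of $\varepsilon$ over the edges of these types at the vertex differ by $O(1/p)$. Let $\varepsilon_i(x)$ be the mean of $\varepsilon$ over the edges through $(i,x)$, let $\bar\varepsilon$ be its overall mean, and define
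\[ g(a)=\sum_{f\text{ an edge of }a}\varepsilon(f)-(k-2)\sum_i\varepsilon_i(a_i)+\binom{k-1}2\bar\varepsilon. \]
Any four co-ordinates are independent, and $\binom{k-2}2-(k-2)^2+\binom{k-1}2=0$. Therefore $Eg=\varepsilon+O(1/p)$. So replacing $w$ by $w+g1_\Omega$ changes $w$ by $O(\|\varepsilon\|_\infty)$ and reduces the error to $o(1)\|\varepsilon\|_\infty+O(1/p)$. Starting from $1_\Omega$, after $n$ steps we have $w=1+o(1)$ on $\Omega$ and $Ew=1+O(1/p)$ on $G$.

Keep each $a\in\Omega$ independently with probability $w(a)p^{5/2}/|C|$. An edge is on $|C|/p^2$ words, and two edges are together on at most $|C|/p^3$. By Chernoff's bound, in some outcome every edge of $G$ is on $p^{1/2}\pm p^{3/10}$ kept words, and any two edges are on at most $p^{1/4}$. View the kept words as hyperedges on the ground set $G$. Apply Lemma \ref{egj} with $\Delta=p^{1/2}+p^{3/10}$, taking for each vertex outside $Z$ the set $T$ of kept words through it. At each such vertex the matching covers all but a proportion $O(p^{-1/(200M^2)})$ of the edges of $G$. \epf

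We turn to the special lines. The main point will be that their edges form an element of $\Lambda$.

\begin{Definition} An element $Y\in\mathbb E$ is {\bf integral at $i$} if there is $\Psi_i\in\Z[C]$ such that, for all $j\ne i$, the part of $Y-\partial\Psi_i$ of type $\{i,j\}$ lies in $A\otimes K$. Here the first factor corresponds to the co-ordinate $i$.
\end{Definition}

\begin{Lemma}\label{locglob} If $Y$ is integral at every $i$, then $I(C)^{2M^2}Y\subseteq\Lambda$.
\end{Lemma}

\pf For $i\ne j$ we have $H_i+H_j=C$, so $I(C)^{2M}\subseteq I_i^M+I_j^M$. Multiply these $M$ inclusions. Each term of the expanded product has a factor $I_i^M$ for every $i$, with at most one exception. So any $g\in I(C)^{2M^2}$ is a sum $\sum_lg_l$ with $g_l\in\prod_{i\ne l}I_i^M$. Each $g_l(Y-\partial\Psi_l)$ lies in $J$, and $J\subseteq\Lambda$ by Lemma \ref{edge}. \epf

{\bf Notation:} For the rest of this section let
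\begin{equation}\label{range}
r\ge5,\qquad 3r-2\le k\le(r-1)(r-2)+2.
\end{equation}
Fix distinct $m_1,\dots,m_k\in\F$. A rational function $f(X)$ with no pole at these places gives the word $(f(m_1),\dots,f(m_k))$. Let $C$ be the Reed--Solomon code given by the polynomials of degree $<r$. It is ample. Powers of words are taken co-ordinatewise. Let $V$ be the space of tuples $c=(c^{(1)},\dots,c^{(r-2)})$ of words such that $c^{(j)}$ is orthogonal to all the polynomials of degree at most $j(r-1)$. Its dimension is
\begin{equation}\label{dim}
d=\sum_{j=1}^{r-2}\max\{0,\;k-1-j(r-1)\}.
\end{equation}
For $c\in V$ put $\varphi_c(a)=\sum_j\langle c^{(j)},a^j\rangle$. This function vanishes on $C$. For $\alpha\in\F$ different from all the $m_i$, put
\[ C_\alpha=C+\F\,(X-\alpha)^{-1},\qquad W_\alpha=(X-m_k)(X-\alpha)^{r-3}(\F+\F X)\le C. \]

\begin{Lemma}\label{fibre} Let $a,a'\in C_\alpha$ and $a-a'\in W_\alpha$.
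\begin{enumerate}
\item[(a)] $\varphi_c(a)=\varphi_c(a')$ for all $c\in V$.
\item[(b)] If $a_i=a'_i$, then $\partial(\tau_a-\tau_{a'})$ is integral at $i$.
\end{enumerate}
\end{Lemma}

\pf (a) Let $j\le r-2$. In $a^j-a'^j=(a-a')\sum_la^la'^{\,j-1-l}$, the zero of the first factor at $\alpha$ cancels the pole of the second. So $a^j-a'^j$ is a polynomial of degree at most $j(r-1)$.

(b) After translating by a multiple of $\one$, we may assume $a_i=a'_i=0$. Let $H^{(j)}$ be the span of the $j$-th powers of the words of $H_i$, for $1\le j<M$. By polarization, it is given by the polynomials of degree at most $j(r-1)$ which are divisible by $(X-m_i)^j$. For $j\le r-2$, the proof of (a) shows that $a^j-a'^j\in H^{(j)}$. For $j\ge r-1$ we have $j(r-2)+1\ge k-1$ by (\ref{range}). Then $H^{(j)}$ contains every word vanishing at $i$, and again $a^j-a'^j\in H^{(j)}$.

The tuples $(h,h^2,\dots,h^{M-1})$, $h\in H_i$, span $\bigoplus_jH^{(j)}$, as we see by scaling $h$. So there are integers $\psi(h)$ with $\sum_h\psi(h)h^j=a^j-a'^j$ for all $1\le j<M$. Adjust $\psi(0)$ to make $\sum_h\psi(h)=0$. By Lemma \ref{one}(a), $\Psi_i=\sum\psi(h)\tau_h$ has the required property. \epf

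\begin{Lemma}\label{special} There is a set $\mathcal S$ of pairwise edge-disjoint words with the following properties.
\begin{enumerate}
\item[(a)] $\mathcal S$ is the union of $O(1)$ sets $\mathcal S_z$, where $\mathcal S_z$ consists of $p$ words with $k$-th co-ordinate $z$.
\item[(b)] Each $\varphi_c$ is constant on each $\mathcal S_z$, and $\varphi_c$ vanishes on $\mathcal S$ only if $c=0$.
\item[(c)] $\partial\mathcal S\in\Lambda$.
\end{enumerate}
\end{Lemma}

\pf Fix $k$ distinct values of $\alpha$. For each of them we construct $d$ {\bf batches} of lines. Each batch has two {\bf directions} $v^+,v^-\in W_\alpha$ of the form $(X-m_k)(X-\alpha)^{r-3}(X-\gamma)$, where $\chi(m_i-\gamma)=1$ for all $i<k$. By Lemma \ref{weil}(a), a positive proportion of the $\gamma$ qualify. For $i<j<k$ the ratio $v_i/v_j$ is an injective function of $\gamma$. So we can arrange that, for each such $i,j$, all the $2kd$ directions have distinct ratios. For a sign $\epsilon$ put
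\[ \ell_\epsilon=\{yv^\epsilon:y\in\F\},\qquad T_\epsilon=\{0\}\cup\{yv^{\epsilon\chi(y)}:y\in\F^*\}. \]
For $i<k$ we have $\chi(v_i^+)=\chi(v_i^-)\ne0$. Hence the $i$-th co-ordinate takes every value exactly once on each of these four sets. The $k$-th co-ordinate vanishes on them.

Take $\Theta$ from Lemma \ref{weil}(b) with $s=2M-1$. For each batch choose $a\in C_\alpha$ and $b_0,b_1,\dots,b_{2M^2}\in C$, all the choices being uniform and independent. The {\bf centres} of the batch are the words
\[ \xi=\zeta a+b_0+\sum_{l\in S}b_l,\qquad\zeta\in\Theta,\quad S\subseteq\{1,\dots,2M^2\}. \]
The sign of this centre is $\epsilon=(-1)^{|S|}$, and its line is $\xi+T_\epsilon$. Let $\mathcal S$ be the union of all these lines. With probability $1-O(1/p)$ the centres have distinct $k$-th co-ordinates. This gives (a), and shows that no edge of a type containing $k$ is repeated. By Lemma \ref{fibre}(a), $\varphi_c$ is constant on each line.

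{\bf Claim 1:} Property (b) holds with probability $1-O(1/p)$.

Suppose $\varphi_c$ vanishes on $C_\alpha$ for all $k$ values of $\alpha$. Evaluate it at $x(1+y/(X-\alpha))$ and take the coefficient of $x^jy$. We find that $c^{(j)}$ is orthogonal to the $k$ words $1/(X-\alpha)$. These are the rows of a non-singular Cauchy matrix, so $c=0$. Thus some $d$ of the functionals $c\mapsto\varphi_c(\xi)$, $\xi\in\bigcup C_\alpha$, are independent. Take one centre from each of $d$ distinct batches with the corresponding values of $\alpha$. These centres are independent and uniform in their spaces $C_\alpha$. The determinant of their functionals is a non-zero polynomial of bounded degree, so it vanishes with probability $O(1/p)$. This proves Claim 1.

{\bf Claim 2:} With probability bounded away from zero, no two lines share an edge of a type $e=\{i,j\}$ with $i<j<k$.

For a direction $u$ put $\lambda_{e,u}(x)=u_ix_j-u_jx_i$. As $(e,u)$ varies, these forms are non-zero and pairwise non-proportional on $C$, by ampleness and the choice of directions. Let $\xi,\xi'$ be centres with signs $\epsilon,\epsilon'$, and put $\delta=\xi'-\xi$. If $\xi+yu$ and $\xi'+y'u'$ have the same edge of type $e$, then
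\begin{equation}\label{cross}
\lambda_{e,u'}(\delta)=\kappa y,\qquad\lambda_{e,u}(\delta)=\kappa y',\qquad\text{where }\kappa=\lambda_{e,u'}(u).
\end{equation}
We shall prescribe values $\pm1$ for the quadratic characters of the left sides. Then (\ref{cross}) requires $u\ne u'$ and $yy'\ne0$.

If $\xi,\xi'$ are in the same batch, $u\ne u'$ means that $\chi(yy')=-\epsilon\epsilon'$. So a common edge is excluded by the condition
\begin{equation}\label{same}
\chi(\lambda_{e,v^+}(\delta))\,\chi(\lambda_{e,v^-}(\delta))=\epsilon\epsilon'.
\end{equation}
If they are in different batches, there are four directions, and so four characters to prescribe. By (\ref{cross}), each of the four pairs $(u,u')$ gives a common edge for exactly four of the sixteen patterns. Two disjoint pairs involve different characters, so they have a bad pattern in common. Hence some pattern excludes all common edges.

It remains to impose all these conditions together. Regard each $\delta$ as a formal linear combination of the random vectors. A difference between two batches involves their vectors $b_0$ with coefficients $1$ and $-1$, and is not proportional to the difference of any other unordered pair of centres. Proportional differences within a batch involve the same vectors $b_l$, so they have the same $\epsilon\epsilon'$ and give the same condition (\ref{same}). Keep one $\delta$ from each proportionality class. The expressions $\lambda_{e,u}(\delta)$ are then $O(1)$ pairwise non-proportional non-zero linear forms in the random vectors. Claim 2 now follows from Lemma \ref{weil}(a).

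{\bf Claim 3:} For every outcome, the sum of the edges of each batch lies in $\Lambda$.

Let $\Xi_\epsilon\in\Z[\F^k]$ be the sum of the centres of sign $\epsilon$ in the batch. Since $T_++T_-=\ell_++\ell_-$ in the group ring, the sum of the words of the batch is
\[ \Xi_+T_++\Xi_-T_-=\Xi_+\ell_++\Xi_-\ell_-+\prod_{l=1}^{2M^2}(1-\tau_{b_l})\sum_{\zeta\in\Theta}\tau_{\zeta a+b_0}(T_+-\ell_+). \]
For every $i\le k$, the words of $T_+$ can be paired with those of $\ell_+$ so that the $i$-th co-ordinates agree. By Lemma \ref{fibre}(b) and Lemma \ref{locglob}, the image of the last term lies in $\Lambda$.

Each $\Xi_\epsilon$ is $\sum_\zeta\tau_{\zeta a}$ times an element of $\Z[C]$. Put $a^\circ=a_k\one\in C$. It is enough to show that
\[ \partial\Big(\ell_\epsilon\sum_{\zeta\in\Theta}(\tau_{\zeta a}-\tau_{\zeta a^\circ})\Big)\in J. \]
For $e=\{i,k\}$ we have $\pi_e\ell_\epsilon=\nu\otimes1$, so this component is zero. Let $e\not\ni k$. By Lemma \ref{one}(a), $\sum_\zeta\tau_{\zeta x}-|\Theta|$ is divisible by $(1-\tau_x)^{2M}$ for any word $x$. The projection of $\ell_\epsilon$ to $\F^2$ is a line different from the axes. Modulo this line, the projection of $x$ can be moved to either axis. Hence $\pi_e(\ell_\epsilon(1-\tau_x)^{2M})\in K\otimes K$. Taking $x=a$ and $x=a^\circ$ proves Claim 3.

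By the three claims, some outcome has all the required properties. \epf

\section{The main results}

The first result says that, for an ample code and a thin set of prescribed edges, the obvious necessary condition for completion is sufficient.

\begin{Theorem}\label{complete} Fix $k\ge4$ and $D$, and let $p$ be a sufficiently large prime. Let $C\le\F^k$ be ample and let $L$ be a $D$-thin set of edges. Then the edges outside $L$ can be partitioned into words of $C$ if and only if $L\in\partial\,\Z[C]$.
\end{Theorem}

\pf As $p>M$, some word of $C$ has distinct entries. Together with $\one$ it spans a subspace which covers every edge once. So the set of all edges is in $\Lambda$, and the condition is necessary.

Conversely, let $L\in\Lambda$. Put $\theta=p^{-\eta}$ and $\rho=\theta^{1/(2M)}$, with $\eta$ as in Lemma \ref{nibble}. Form $P$ by taking each element of $\F$ independently with probability $\rho$, and define $R$ from $P$ as before. For an edge $f$, consider the proportion of the words of $C$ through $f$ whose other edges are all in $R$. Its expectation is at least $\rho^{M-1}$. On these words, each difference $a_i-a_j$ other than that of $f$ is uniformly distributed. So one element of $P$ affects the proportion by at most $M/p$. By the bounded differences inequality, we can fix $P$ so that $1\le|P|\le2\rho p$ and the proportion is at least $\rho^{M-1}/2$ for every $f$.

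Take $\mathcal A$ from Lemma \ref{absorber}, and then the words given by Lemma \ref{nibble}. At most $\theta p$ edges of $G$ remain at each vertex. We cover them in turn, each by a word whose other edges are unused edges of $R\setminus L$. Call a vertex heavy if it is in $Z$ or on at least $\sqrt\theta\,p$ words already chosen in this step. When covering $f$ we use no heavy vertex except the ends of $f$. As in Lemma \ref{greedy}, every vertex stays on $O(\sqrt\theta\,p)$ of these words, and there are $O(\sqrt\theta\,p)$ heavy vertices. So the heavy vertices, the used edges and $L$ exclude a proportion $O(\sqrt\theta)=O(\rho^M)$ of the words through $f$. This is less than $\rho^{M-1}/2$, and a suitable word always exists.

Let $Y$ be the set of edges which are not in $L$, in $\partial\mathcal A$, or on a chosen word. Then $Y\subseteq R\setminus L$ and $Y\in\Lambda$. So $Y$ is a remainder, and Lemma \ref{absorber} completes the partition. \epf

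\begin{Theorem}\label{main} Let $r\ge5$ and $3r-2\le k\le(r-1)(r-2)+2$. For every sufficiently large prime $p$ there is a $k$-net $\mathcal N$ of order $p$, with a $(k-1)$-subnet $\mathcal N'$, such that
\[ \rk\mathcal N-\rk\mathcal N'\le p-1-\sum_{j=1}^{r-2}\max\{0,\;k-1-j(r-1)\}. \]
\end{Theorem}

\pf Let $C$ and $\mathcal S$ be as in Lemma \ref{special}. The set $L=\partial\mathcal S$ lies in $\Lambda$, and it is $D$-thin for some $D$ depending only on $k$. By Theorem \ref{complete}, we can add words of $C$ to $\mathcal S$ to obtain the point set of a $k$-net $\mathcal N$. Let $\mathcal N'$ consist of its first $k-1$ classes.

The code of $\mathcal N'$ consists of the functions $a\mapsto\sum_{i<k}f_i(a_i)$ on the points. Let $\mathcal F$ be the space of all $f:\F\to\F$ for which $a\mapsto f(a_k)$ belongs to this code. Then
\[ \rk\mathcal N-\rk\mathcal N'=p-\dim\mathcal F. \]
Let $c\in V$. On the line $a_k=z$ of $\mathcal N$, the function $\varphi_c$ has a constant value $\omega_c(z)$. This value is zero unless the line is one of the $O(1)$ sets $\mathcal S_z$. At every point $a$ of $\mathcal N$ we therefore have
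\[ \sum_{i<k}\sum_jc_i^{(j)}a_i^j=f_c(a_k),\qquad\text{where }f_c(z)=\omega_c(z)-\sum_jc_k^{(j)}z^j. \]
Thus $c\mapsto f_c$ is a linear map from $V$ to $\mathcal F$. Suppose $f_c$ is constant. Then the polynomial $\sum_{j\ge1}c_k^{(j)}z^j$ takes the same value at $p-O(1)$ places, so it is zero. Hence $\omega_c$ is constant, and therefore zero. By Lemma \ref{special}(b), $c=0$. Since $\mathcal F$ also contains the constants, $\dim\mathcal F\ge d+1$, with $d$ given by (\ref{dim}). \epf

\begin{Corollary}\label{cor} Let $k=13$, $k=14$ or $k\ge16$. Then Conjecture \ref{moor} is false for all primes $p\ge p_0(k)$. Moreover, there are counterexamples with
\[ \rk\mathcal N-\rk\mathcal N'\le p-\big(\tfrac12+o(1)\big)k^{3/2}, \]
where $o(1)$ tends to zero as $k\to\infty$.
\end{Corollary}

\pf The first two terms of (\ref{dim}) give $d\ge2k-3r+1\ge k-1$. So the difference of ranks in Theorem \ref{main} is at most $p-k$. The range (\ref{range}) is $13\le k\le14$ for $r=5$ and $16\le k\le22$ for $r=6$, and from then on consecutive ranges overlap. If $r$ is the least value allowed for $k$, then $r\sim\sqrt k$ and $d\sim k^{3/2}/2$. \epf

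\section{Speculations}

For subnets of affine planes of order $p$, Moorhouse's inequality is equivalent to Conjecture \ref{uniq}. Corollary \ref{cor} shows that it is not a consequence of the axioms of a net. If one of our nets could be extended to an affine plane, that plane would be non-Desarguesian of prime order. We see no reason to expect this. Our methods need $p$ to be very large compared with $k$, and they say nothing about nets with nearly $p$ classes.

We have not decided Conjecture \ref{moor} for $4\le k\le12$ or for $k=15$. The omission of $15$ comes from the upper bound in (\ref{range}), and we believe it to be an accident of the proof. Nor do we know whether $3/2$ is the best exponent.

Adding up the inequalities of Conjecture \ref{moor} gives the weaker statement that every $k$-net of order $p$ has $p$-rank at least $kp-\binom k2$, the rank of a Desarguesian net. This is the counterpart of the classical bound on the rank of a web, which is discussed in \cite{M3}. Our results do not contradict it, and it may well be true. However, Moorhouse's derivation of Conjecture \ref{uniq} needs an upper bound for the ranks of the $3$-subnets of a plane, and this weaker statement does not supply one.

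\end{document}
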